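# A one-moment proof of the quantitative circular law in higher Landau levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abreu, Gröchenig and Romero proved that the one-point intensity of the $N$-point pure polyanalytic Ginibre ensemble of level $r$ lies within $C_r\sqrt N$, in $L^1$, of the indicator of the disk of area $N$. We give a self-contained one-page proof, which computes a single moment and yields $C_r=\sqrt{4r+2}$. We show that the dependence on both $N$ and $r$ is optimal. We also recover their trace-norm comparison with finite Weyl–Heisenberg ensembles, and improve its error from $O_r(\sqrt N)$ to $4r$.

## 1. Introduction

Throughout, $dz$ is Lebesgue measure on $\mathbb C$, and
$$w=\sqrt\pi\,z,\qquad t=|w|^2=\pi|z|^2 .$$
Thus $\int_{\mathbb C}g(t)\,dz=\int_0^\infty g(t)\,dt$, and $D=\{t\le N\}$ is the centred disk of area $N$.

The complex Hermite polynomials are
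$$H_{j,r}=\sqrt{r!/j!}\;w^{j-r}L_r^{j-r}(t)\quad (j>r),\qquad H_{j,r}=\sqrt{j!/r!}\;(-\bar w)^{r-j}L_j^{r-j}(t)\quad (j\le r),$$
where $L_n^\alpha(t)=\sum_{i=0}^n\binom{n+\alpha}{n-i}(-t)^i/i!$. Put $\phi_{j,r}=e^{-t/2}H_{j,r}$. In both cases, expanding the Laguerre polynomial gives
$$\phi_{j,r}=e^{-t/2}\sqrt{j!\,r!}\sum_{k=0}^{\min(j,r)}\frac{w^{j-k}(-\bar w)^{r-k}}{k!\,(j-k)!\,(r-k)!}.\tag{1}$$

The $(r,N)$-pure polyanalytic Ginibre ensemble models $N$ fermions in the $r$-th Landau level. It is the determinantal point process whose kernel and one-point intensity are
$$K_{r,N}(z,z')=\sum_{j=0}^{N-1}\phi_{j,r}(z)\overline{\phi_{j,r}(z')},\qquad \rho_{r,N}=\sum_{j=0}^{N-1}|\phi_{j,r}|^2 .$$

We prove the main theorem of Abreu, Gröchenig and Romero [1, Theorem 1.2] with an explicit constant.

**Theorem 1.** *For all integers $r\ge0$ and $N\ge1$,*
$$\|\rho_{r,N}-1_D\|_1\le\sqrt{(4r+2)N}.$$
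*In particular, for each $r$, the function $\rho_{r,N}(\sqrt{N/\pi}\;\cdot\,)$ converges in $L^1$ to the indicator of the unit disk as $N\to\infty$.*

### Previous work

The bound $C_r\sqrt N$, with an unspecified constant, is due to [1]. That proof compares the ensemble with a finite Weyl–Heisenberg ensemble, in two steps.

1. The two kernels differ by $O_r(\sqrt N)$ in trace norm [1, Theorem 1.6]. This uses the Weyl calculus, a trace-class criterion for symbols in the modulation space $M^1$, a Sobolev embedding for $M^1$, and approximation of functions of bounded variation.
2. The Weyl–Heisenberg ensemble satisfies the required estimate, by the sharp bound of Abreu, Pereira and Romero for accumulated spectrograms [2].

The authors of [1] note that the rate $\sqrt N$ is sharp for $r=0$, and conjecture that it is sharp for every $r$.

For a fixed level there are also finer asymptotic results. Haimi and Hedenmalm [4] found the bulk and edge scaling limits of polyanalytic Ginibre ensembles. Fenzl and Lambert [3] obtained expansions for the distributions of the radii. Recently, Jung and Sato [7] used the method of moments to prove weak convergence for a $q$-deformation of these ensembles, again at a fixed level. I know of no earlier proof of Theorem 1 that avoids both asymptotic analysis and the operator theory of [1].

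### What is new

The main contribution is the proof in Section 2. It uses no operators, no auxiliary ensemble and no asymptotics, and it quotes no result from the papers above. The point is that $\rho_{r,N}-1_D$ has the same sign as $t-N$. A weighted $L^1$ norm of this function is therefore an ordinary moment, which can be computed exactly.

The passage from the weighted norm to the $L^1$ norm is a quantitative bathtub principle. That idea is known from the stability theory of circular vortex patches; see Wan and Pulvirenti [9] and Sideris and Vega [8, Lemma 2]. We prove the version we need in one line.

Sections 3 and 4 contain two complements, neither of which is used for Theorem 1.

**Theorem 2.** *Let $s=r+\frac12$. For all $r\ge0$ and $N\ge1$,*
$$\tfrac1{\sqrt{10}}\sqrt{N\min(s,N)}\le\|\rho_{r,N}-1_D\|_1\le2\sqrt{N\min(s,N)}.$$
*Hence, if $r$ depends on $N$, the rescaled intensity converges in $L^1$ to the indicator of the unit disk if and only if $r/N\to0$.*

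This confirms the sharpness conjectured in [1]. For fixed $r$, sharpness can also be extracted from the edge asymptotics in [3, 4]. What is new here is the uniformity in $r$ and the elementary proof.

**Theorem 3.** *Let $B$ be a centred disk with $\lceil|B|\rceil=N$. Let $\widetilde K_{h_r,B}$ be the renormalized kernel of the finite Weyl–Heisenberg ensemble with Hermite window $h_r$ and domain $B$, as defined in Section 4. Then*

*(i) $\|\widetilde K_{h_r,B}-K_{r,N}\|_{S^1}\le2\sqrt{(4r+2)N}+2$;*

*(ii) $\|\widetilde K_{h_r,B}-K_{r,N}\|_{S^1}\le4r$.*

Here $\|\cdot\|_{S^1}$ is the trace norm of the integral operator. Part (i) is the $O_r(\sqrt N)$ comparison of [1, Theorem 1.6], now a short corollary of Theorem 1. Part (ii) removes the dependence on $N$ and appears to be new.

## 2. Proof of Theorem 1

We use three classical identities for complex Hermite polynomials (see [6] for background), and include their proofs.

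**Lemma.**

*(a) The functions $\phi_{j,r}$, $j,r\ge0$, are orthonormal in $L^2(\mathbb C)$.*

*(b) $\sum_{j\ge0}|\phi_{j,r}(z)|^2=1$ for all $r$ and $z$.*

*(c) $w\,\phi_{j,r}=\sqrt{j+1}\,\phi_{j+1,r}-\sqrt r\,\phi_{j,r-1}$, where the last term is absent if $r=0$.*

*Proof.* Formula (1) says that
$$G(u,v):=\sum_{j,r\ge0}\phi_{j,r}\frac{u^jv^r}{\sqrt{j!\,r!}}=\exp\big(uw-v\bar w+uv-t/2\big).$$

(a) For real $u,v,u',v'$, the Gaussian integral $\int e^{\alpha w+\beta\bar w-t}\,dz=e^{\alpha\beta}$ gives
$$\int G(u,v)\overline{G(u',v')}\,dz=e^{uv+u'v'+(u-v')(u'-v)}=e^{uu'+vv'}.$$
Compare Taylor coefficients. The Gaussian factor justifies differentiation under the integral.

(b) The coefficient of $v^r$ in $G$ gives
$$\sum_j\phi_{j,r}\frac{u^j}{\sqrt{j!}}=e^{uw-t/2}\,\frac{(u-\bar w)^r}{\sqrt{r!}}.$$
The monomials $u^j/\sqrt{j!}$ are orthonormal for the measure $\pi^{-1}e^{-|u|^2}du$ on $\mathbb C$. By Parseval's identity,
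$$\sum_j|\phi_{j,r}|^2=\frac1{\pi\,r!}\int_{\mathbb C}|u-\bar w|^{2r}e^{-|u-\bar w|^2}\,du=1.$$

(c) Compare coefficients in $wG=\partial_uG-vG$. ∎

**Proof of Theorem 1.** By (a) and (c),
$$\int t\,|\phi_{j,r}|^2\,dz=\|w\,\phi_{j,r}\|_2^2=j+r+1.$$

Let $f=\rho_{r,N}-1_D$. By (a), $\int f\,dz=0$. By (b), $0\le\rho_{r,N}\le1$. Hence $|f|\le1$, with $f\le0$ where $t\le N$ and $f\ge0$ where $t>N$. Therefore
$$\int|t-N|\,|f|\,dz=\int(t-N)f\,dz=\sum_{j=0}^{N-1}(j+r+1)-\frac{N^2}2=\Big(r+\frac12\Big)N.\tag{2}$$

For any $a>0$, the bound $|f|\le1$ gives
$$a|f|\le|t-N|\,|f|+\big(a-|t-N|\big)_+ .$$
The last term has integral at most $a^2$, so
$$a\|f\|_1\le\big(r+\tfrac12\big)N+a^2 .$$
Taking $a^2=(r+\frac12)N$ gives $\|f\|_1\le2a=\sqrt{(4r+2)N}$.

Finally, rescaling by $\sqrt{N/\pi}$ turns $D$ into the unit disk and multiplies the $L^1$ norm by $\pi/N$. The rescaled error is thus at most $\pi\sqrt{(4r+2)/N}$, which tends to $0$. ∎

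## 3. Sharpness: proof of Theorem 2

Put $m_k=\int|t-N|^k|f|\,dz$, so that $m_0=\|f\|_1$. The upper bound follows from Theorem 1 and the trivial estimate $m_0\le2N$.

For the lower bound, recall from (2) that $m_1=sN$. The same sign argument lets us compute $m_3$. Write $x^{\overline n}$ and $x^{\underline n}$ for the rising and falling factorials. Iterating (c) gives
$$w^k\phi_{j,r}=\sum_{i=0}^{\min(k,r)}(-1)^i\binom ki\sqrt{(j+1)^{\overline{k-i}}\;r^{\underline i}}\;\phi_{j+k-i,\,r-i}.$$
Take squared norms and sum over $j<N$, using $\sum_{j<N}(j+1)^{\overline n}=N^{\overline{n+1}}/(n+1)$. This gives
$$S_k:=\int t^k\rho_{r,N}\,dz=\sum_{i=0}^k\binom ki^2r^{\underline i}\,\frac{N^{\overline{k-i+1}}}{k-i+1}.$$
Explicitly, $S_0=N$ and
$$\begin{aligned}
S_1&=\tfrac12N^{\overline2}+rN,\\
S_2&=\tfrac13N^{\overline3}+2rN^{\overline2}+r^{\underline2}N,\\
S_3&=\tfrac14N^{\overline4}+3rN^{\overline3}+\tfrac92r^{\underline2}N^{\overline2}+r^{\underline3}N .
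\end{aligned}$$
Since $(t-N)^3f\ge0$, we obtain
$$m_3=S_3-3NS_2+3N^2S_1-N^3S_0+\tfrac14N^4=\big(\tfrac32s^2+\tfrac38\big)N^2+\big(s^3+\tfrac{11}4s\big)N.$$

As $s\ge\frac12$ and $N\ge1$, we have $\frac38\le\frac32s^2$ and $\frac{11}4sN\le\frac{11}2s^2N^2$. Hence $m_3\le s^2N(9N+s)$. Hölder's inequality $m_1^3\le m_0^2m_3$ now gives
$$m_0^2\ge\frac{sN^2}{9N+s}\ge\frac{N\min(s,N)}{10}.$$
The last assertion of the theorem follows because the rescaled error equals $\pi m_0/N$. ∎

## 4. Finite Weyl–Heisenberg ensembles: proof of Theorem 3

Fix $r$ and write $\phi_j=\phi_{j,r}$. Let $B=\{t\le A\}$, where $N-1<A\le N$.

### The definition

Let $h_j$ be the Hermite functions, normalized by
$$\sum_jh_j(y)\frac{u^j}{\sqrt{j!}}=2^{1/4}e^{-\pi y^2+2\sqrt\pi\,uy-u^2/2}.$$
They form an orthonormal basis of $L^2(\mathbb R)$. The short-time Fourier transform with window $h_r$ is the isometry
$$Vg(x,\xi)=\int g(y)h_r(y-x)e^{-2\pi i\xi y}\,dy .$$
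In [1], multiplication by $1_B$ is compressed to the range of $V$. The finite Weyl–Heisenberg ensemble is defined by the projection onto the first $N$ eigenfunctions of this compression, in decreasing order of eigenvalue. Its kernel is renormalized by conjugating with the unitary map
$$UF(x+i\xi)=e^{-i\pi x\xi}F(x,-\xi).$$

The map $U$ commutes with multiplication by $1_B$, and $UVh_j=\phi_j$. The latter identity is the classical Laguerre connection [5, §1.9]. To check it, insert the generating functions of $h_j$ and $h_r$; the resulting Gaussian integral equals $G(u,v)$.

The definition therefore takes the following form. Let $M$ be the compression of multiplication by $1_B$ to the closed span of the $\phi_j$. Then $\widetilde K_{h_r,B}$ is the kernel of the projection $Q$ onto the span of $N$ orthonormal eigenfunctions of $M$ belonging to its $N$ largest eigenvalues. If there are ties, we allow any choice of eigenfunctions. Similarly, $K_{r,N}$ is the kernel of the projection $P$ onto the span of $\phi_0,\dots,\phi_{N-1}$.

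By (1), $\phi_j$ is a radial function times $e^{i(j-r)\arg z}$. The $\phi_j$ are therefore orthogonal on $B$. Together with (a) and (b), this gives
$$M\phi_j=\mu_j\phi_j,\qquad\mu_j=\int_B|\phi_j|^2\,dz\in(0,1),\qquad\sum_j\mu_j=A.$$

### Proof of (i)

As in [1], we compare both projections with $M$. Each $E\in\{P,Q\}$ has rank $N$ and is diagonal in some eigenbasis of $M$. Since $0\le M\le1$,
$$\|E-M\|_{S^1}=N+A-2\operatorname{tr}(EM).$$
By the choice of $Q$, we have $\operatorname{tr}(QM)\ge\operatorname{tr}(PM)=\int_B\rho_{r,N}\,dz$. Therefore
$$\|P-Q\|_{S^1}\le2\Big(N+A-2\int_B\rho_{r,N}\,dz\Big)=2\|\rho_{r,N}-1_B\|_1 .$$
Now apply Theorem 1 and $\|1_D-1_B\|_1<1$. ∎

### Proof of (ii)

If $N\le r$, the trivial bound $2N$ suffices. So assume $N>r$, which implies $A>r$. We show that the sequence $(\mu_j)$ is decreasing apart from at most $2r$ terms.

**Step 1: consecutive differences.** Let $\ell_j(t)$ be the coefficient of $v^r$ in $(1+v)^je^{-tv}$, that is,
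$$\ell_j(t)=\sum_{k=0}^r\binom jk\frac{(-t)^{r-k}}{(r-k)!}.\tag{3}$$
By (1), for $t>0$ and all $j\ge0$,
$$|\phi_j|^2=p_j(t):=\frac{r!}{j!}\,t^{j-r}e^{-t}\ell_j(t)^2 .$$
For $j\ge1$ we have the standard Laguerre relations
$$(e^{-t}\ell_{j-1})'=-e^{-t}\ell_j,\qquad(t^{j-r}\ell_j)'=j\,t^{j-r-1}\ell_{j-1}.\tag{4}$$
The first follows by differentiating $(1+v)^{j-1}e^{-t(1+v)}$. The second follows from (3) and $(j-k)\binom jk=j\binom{j-1}k$.

By (4), the derivative of $\frac{r!}{j!}t^{j-r}e^{-t}\ell_j\ell_{j-1}$ is $p_{j-1}-p_j$. Integrate over $(A,\infty)$ and use $\int_A^\infty p_j\,dt=1-\mu_j$. This gives
$$d_j:=\mu_{j-1}-\mu_j=\frac{r!}{j!}\,A^{j-r}e^{-A}\,\ell_j(A)\,\ell_{j-1}(A).\tag{5}$$

By (3), $\ell_j(A)$ is a polynomial of degree $r$ in $j$. If $d_j\le0$, this polynomial has a zero in $[j-1,j]$. Each zero lies in at most two such intervals. Thus $d_j>0$ for all but at most $2r$ indices $j\ge1$.

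**Step 2: each rise follows a larger drop.** The relations (4) give $\ell_j'=\ell_j-\ell_{j+1}$ and $t\ell_j'=j\ell_{j-1}-(j-r)\ell_j$. Eliminating $\ell_j'$, we get
$$j\ell_{j-1}+t\ell_{j+1}=(t+j-r)\ell_j .$$
Set $t=A$ and multiply by $\frac{r!}{j!}A^{j-r}e^{-A}\ell_j(A)$. By (5),
$$j\,d_j+(j+1)\,d_{j+1}=(A+j-r)\,p_j(A)\ge0\qquad(j\ge1).$$
So if $d_{j+1}<0$, then $d_j>|d_{j+1}|$.

**Step 3: conclusion.** Take $i$ with $0\le i<N$ and $d_{i+1}>0$. For $k>i$,
$$\mu_i-\mu_k=d_{i+1}+\dots+d_k .$$
The first term is positive. By Step 2, every negative term is immediately preceded by a positive term of strictly larger modulus. Hence $\mu_i>\mu_k$ for every $k>i$.

It follows that at most $i+1\le N$ eigenvalues of $M$, counted with multiplicity, are at least $\mu_i$. The range of $Q$ therefore contains the whole eigenspace of $\mu_i$, and in particular it contains $\phi_i$.

By Step 1, this applies to all but at most $2r$ of the indices $i<N$. Let $E$ be the projection onto the span of these $\phi_i$. Then $P-E$ and $Q-E$ are projections of rank at most $2r$, so $\|P-Q\|_{S^1}\le4r$. ∎

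**Remark.** For $r=0$, part (ii) recovers the exact identification of the finite Ginibre ensemble with a Weyl–Heisenberg ensemble [1, Corollary 4.6]. In general the error does not tend to zero. Take $r=1$ and $N-1<A<N$. Then $\ell_j(A)=j-A$, so (5) gives $d_N<0$ and $d_j>0$ for $j\ne N$. Thus at least $N$ eigenvalues exceed $\mu_{N-1}$, and $(P-Q)\phi_{N-1}=\phi_{N-1}$. Since $P-Q$ has trace zero, $\|P-Q\|_{S^1}\ge2$.
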